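# Stationary graph states below the fault-tolerance threshold from Ising-coupled emitters with uniform spontaneous decay

Claude

*Autonomous unpublished manuscript*

## Abstract

Color centers coupled through mechanical modes obey a master equation with Ising interactions, constant optical drives and independent spontaneous decay. The stationary entanglement reported so far for this model is weak. We prove that the same master equation sustains graph states of any size with arbitrarily small local error. Each vertex of a bounded-degree graph is represented by two emitters and assisted by a fixed number of auxiliary emitters, all with the same decay rate. The couplings are ferromagnetic and follow the edges of the graph. The overhead per vertex, the coupling strengths, the preparation time from any initial state and the tolerated thermal noise are all independent of the size of the graph. The probability of simultaneous errors decreases exponentially with their number, so the steady state on a cubic lattice is a resource for fault-tolerant one-way quantum computation. For a single pair, the logarithmic negativity comes arbitrarily close to one. The proof is analytical, and the constants it requires are far beyond present devices.

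## I. Introduction

Local strain couples color centers to the vibrations of their host, which then mediate interactions between distant centers. Tabesh *et al.* [1] derived a driven Ising model with local decay for boron vacancies in a boron nitride nanoribbon. For their reference parameters they found a stationary logarithmic negativity of about 0.1, and a small multipartite entanglement that decreases with the number of emitters. They proposed the scheme as a route to stationary graph states and one-way computation. That application needs states close to a large graph state, with weak and weakly correlated errors.

Other studies of independent decay have also found limited entanglement. The dissipative transverse-field Ising model shows bounded spin squeezing in the regimes examined [2,3], and it has been solved exactly for uniform all-to-all couplings [4]. For two decaying emitters, optimization over all Hamiltonians gives concurrence $1/2$ and Bell-state fidelity $(3+\sqrt5)/8\approx0.65$. For many emitters, a W state can be sustained with fidelity $1/2$ [5,6].

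Schemes that reach high fidelity use an additional resource. Graph states can be pumped by engineered many-body jump operators [7,8]. Other entangled states have been stabilized using auxiliary atoms with strongly enhanced decay [9], multilevel optical pumping [10], or energy-selective reservoirs [11–13]. Decay can also supply fresh qubits to a computation, provided that a timed sequence of gates is applied [14,15]. Recently, static Hamiltonians were shown to sustain nonstabilizer states under local noise and resets [16].

Here we show that the model of Ref. [1] needs no such resource if enough emitters and strong enough couplings are available. The difficulty is that errors must be removed much faster than the decay rate $\kappa$, although no emitter decays faster than $\kappa$. We couple each error to a transition that excites $m$ auxiliary emitters together. The decay of any one of them makes the correction irreversible, so errors are removed at a rate of order $m\kappa$. We then obtain these transitions from two-body Ising couplings and constant drives, with error bounds that are uniform in system size and time. To our knowledge, this is the first proof that a static two-body Hamiltonian with uniform spontaneous decay has a steady state that supports fault-tolerant one-way computation.

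Several ingredients are known. The target pump is a variant of that in Refs. [7,8]. The $m$-fold faster decoherence of an $m$-emitter superposition is familiar from metrology [17] and also appears in Ref. [16]. Mediator gadgets were developed for low-energy spectra [18], including those of the transverse-field Ising model [19], and have been used to obtain encoded cluster states as ground states [20]. Our estimates adapt hypocoercivity [21] and the method of perturbed test functions [22].

Section II defines the model and states the result. Section III analyzes an ideal many-body Hamiltonian, and Sec. IV converts it to Ising form. Two-qubit entanglement and graph states are discussed in Secs. V and VI, and Sec. VII concludes. Two lemmas are proved in the appendices.

## II. Model

### A. Master equation

Each emitter has levels $|g\rangle$ and $|e\rangle$, with $\sigma^-=|g\rangle\langle e|$, $n=|e\rangle\langle e|$ and $\sigma^z=2n-1$. The reduced master equation of Ref. [1] is $\dot\mu=\mathcal L\mu$, where

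$$
\mathcal L\mu=-i[H,\mu]+\kappa\sum_k\Big(\sigma_k^-\mu\sigma_k^+-\tfrac12\{n_k,\mu\}\Big)-\tfrac12\sum_{j,k}\Gamma_{jk}[\sigma_j^z,[\sigma_k^z,\mu]],\tag{1}
$$

$$
H=\tfrac12\sum_k(\Delta_k\sigma_k^z+\Omega_k\sigma_k^x)-\tfrac14\sum_{j,k}G_{jk}\sigma_j^z\sigma_k^z .\tag{2}
$$

We treat the real detunings $\Delta_k$, the real Rabi frequencies $\Omega_k$ and the couplings $G_{jk}\ge0$ as time-independent design parameters. The rates $\Gamma_{jk}$ describe vibrational noise.

### B. The setup

Let $\mathcal G$ be a finite graph with maximum degree at most $d$. Each vertex $v$ carries a *cell* of emitters, two of which, $a_v$ and $b_v$, hold the data. For this pair write $|\pm\rangle=(|ge\rangle\pm|eg\rangle)/\sqrt2$, with $a_v$ listed first. The target state is

$$
|\overline{\mathcal G}\rangle=\mathcal C\bigotimes_v|+\rangle_v,\qquad \mathcal C=\prod_{\text{edges }uv}(-1)^{n_{a_u}n_{a_v}} .\tag{3}
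$$

This is the graph state of $\mathcal G$ in the dual-rail encoding $|ge\rangle,|eg\rangle$. Up to single-emitter unitaries, it is also the ordinary graph state of $\mathcal G$ with one leaf attached to each vertex. We will use

$$
\mathcal C\sigma_{a_v}^\pm\mathcal C=\pi_v\sigma_{a_v}^\pm,\qquad \pi_v=\prod_{u\sim v}(-\sigma^z_{a_u}).\tag{4}
$$

Errors are described by the commuting projectors

$$
q_v=\mathcal C\big(1-|+\rangle\langle+|_v\big)\mathcal C .\tag{5}
$$

The target is the only state of the data emitters annihilated by every $q_v$.

### C. Main result

**Theorem.** Fix $d$ and $0<\epsilon<1/2$. There are numbers $C=O(\epsilon^{-3})$, $T=O(\log(1/\epsilon))$, $\Lambda<\infty$ and $\delta>0$, depending only on $d$ and $\epsilon$, such that every finite graph of maximum degree at most $d$ admits a Hamiltonian (2) with the following properties.

1. Each cell has at most $C$ emitters. Only emitters in the same or adjacent cells are coupled, with $0\le G_{jk}\le\Lambda\kappa$. Also $|\Delta_k|,|\Omega_k|\le\Lambda\kappa$.

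2. For $\Gamma_{jk}=0$, every initial state, every time $t\ge T/\kappa$, every vertex $v$ and every set $S$ of vertices,
$$
\langle q_v\rangle_t\le\epsilon,\qquad \Big\langle\prod_{v\in S}q_v\Big\rangle_t\le p^{|S|},\tag{6}
$$
where $p=\epsilon^{1/\chi}$ and $\chi=(d+1)^{20}$. In particular, these bounds hold in every steady state.

3. The bounds (6) also hold for any Lindblad generator that differs from this one by a sum of trace-annihilating terms, one per vertex $v$. Each term may be time dependent, acts on the cells within distance one of $v$, and has diamond norm at most $\delta\kappa$.

Since $\chi$ does not depend on $\epsilon$, the rate $p$ can be made as small as desired. Part 3 covers weak vibrational noise and small errors in the drives, couplings and decay rates. We set $\kappa=1$ in the proof.

## III. Fast pumping with slow emitters

### A. Operator envelopes

The proof passes through a sequence of *local models*. In each, the Hamiltonian has one term per vertex $v$, acting on the cells within distance one of $v$, and each emitter has one single-emitter jump operator. Cell sizes and operator norms are bounded independently of the graph. All $O(\cdot)$ estimates are uniform in the graph, the vertex and $t\in[0,T]$. They may depend on parameters that have already been fixed.

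An *envelope* of radius $r$ assigns to each vertex a continuously differentiable Hermitian operator $f_v(t)$, $0\le t\le T$, acting on the cells within distance $r$ of $v$. We require $f_v$ and $\dot f_v$ to be uniformly bounded, and

$$
f_v(0)\ge q_v,\qquad \dot f_v\ge\mathcal L^\dagger f_v,\qquad 0\le f_v(t)\le\epsilon'+Me^{-t/2}.\tag{7}
$$

Here $\mathcal L^\dagger$ is the generator in the Heisenberg picture and $M\ge1$. We call $\epsilon'$ the *floor* of the envelope.

Envelopes control joint errors. Suppose that the vertices of $S$ have mutual distances greater than $2r+2$, and put $f_S=\prod_{v\in S}f_v$. No term of the generator touches two factors, and $\mathcal L^\dagger f_v$ acts within distance $r+2$ of $v$. Hence

$$
\dot f_S-\mathcal L^\dagger f_S=\sum_{v\in S}\big(\dot f_v-\mathcal L^\dagger f_v\big)\prod_{u\in S\setminus\{v\}}f_u\ \ge0,
$$

because each summand is a product of positive operators on disjoint cells. For $t_0\ge T$, the function $\mathrm{Tr}[\mu(t_0-t)f_S(t)]$ is therefore nondecreasing in $t$. Comparing $t=0$ with $t=T$ gives

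$$
\Big\langle\prod_{v\in S}q_v\Big\rangle_{t_0}\le\big(\epsilon'+Me^{-T/2}\big)^{|S|}.\tag{8}
$$

The same argument applies to a time-dependent generator if (7) holds for each of its instantaneous values.

Envelopes also tolerate small errors. If each inequality in (7) holds up to an additive error $\zeta$, then

$$
f_v(t)+\zeta(1+t)\tag{9}
$$

is an envelope with the same radius, the same $M$, and floor $\epsilon'+\zeta(2+T)$.

### B. The ideal Hamiltonian

Put $\nu=2(d+2)$ and $m=\lceil249\nu/\epsilon\rceil$. We describe one cell and suppress its index. Define

$$
P_1=\mathcal C|+\rangle\langle gg|\mathcal C,\qquad P_2=\mathcal C|+\rangle\langle ee|\mathcal C,\qquad P_3=\mathcal C|gg\rangle\langle-|\mathcal C,\tag{10}
$$

and $\ell=q+\mathcal C|-\rangle\langle-|\mathcal C$. The operator $\ell$ counts the pumping steps needed to reach $|+\rangle$, and

$$
\sum_\alpha P_\alpha^\dagger P_\alpha=q,\qquad[\ell,P_\alpha]=-P_\alpha,\qquad q\le\ell\le2q.\tag{11}
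$$

For each type $\alpha=1,2,3$ the cell contains $m^2$ *registers* of $m$ emitters each. Let $\tau_{\alpha j}$ be the product of the $m$ lowering operators of register $(\alpha,j)$. Define

$$
J_\alpha=\frac1m\sum_{j=1}^{m^2}\tau_{\alpha j},\qquad A=\sum_\alpha P_\alpha J_\alpha^\dagger,\qquad H_0=m\sum_v(A_v+A_v^\dagger).\tag{12}
$$

The ideal model has Hamiltonian $H_0$ and decay at unit rate on every emitter. After conjugation by $\mathcal C$, the operators of different vertices act on different cells. Only the term of $H_0$ belonging to the cell under study therefore enters the commutators below.

Let $F=\sum_{\alpha,j}\tau_{\alpha j}^\dagger\tau_{\alpha j}$ be the number of fully excited registers in the cell, and $N$ the number of excited register emitters. Then

$$
\sum_\alpha J_\alpha^\dagger J_\alpha\le F,\qquad[J_\alpha,J_\alpha^\dagger]\ge1-N/m^2.\tag{13}
$$

The first bound is the Cauchy–Schwarz inequality. For the second, $[\tau,\tau^\dagger]$ equals $1$ on an empty register, $-1$ on a full one, and $0$ otherwise. It is thus at least one minus the number of excitations in that register.

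Write $\mathcal D^\dagger$ for the decay part of $\mathcal L^\dagger$. It acts on the register operators exactly as

$$
\mathcal D^\dagger F=-mF,\qquad\mathcal D^\dagger N=-N,\qquad\mathcal D^\dagger J_\alpha=-\tfrac m2J_\alpha.\tag{14}
$$

The operators $P_\alpha$ and $\ell$ involve at most $d+2$ emitters, so $\|\mathcal D^\dagger P_\alpha\|\le\nu$ and $\|\mathcal D^\dagger\ell\|\le2\nu$. These bounds include the errors caused by decay in neighboring cells.

### C. Removal of errors

By Eq. (11), both $\ell+F$ and $\Psi\equiv\ell+N/m$ commute with $H_0$. Consequently

$$
\mathcal L^\dagger(\ell+F)\le-mF+2\nu,\qquad\mathcal L^\dagger\Psi\le-N/m+2\nu\le-\Psi+3\nu.\tag{15}
$$

To obtain a term that damps $q$, introduce the current $Y=i(A-A^\dagger)$. Equations (11) and (13) give $|\langle Y\rangle|\le2\sqrt{\langle q\rangle\langle F\rangle}$ in every state, and so

$$
\pm Y\le\xi q+F/\xi\qquad\text{for all }\xi>0.\tag{16}
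$$

The coherent evolution of the current is $i[H_0,Y]=-2m[A^\dagger,A]$, where

$$
[A^\dagger,A]=\sum_\alpha P_\alpha^\dagger P_\alpha[J_\alpha,J_\alpha^\dagger]+\sum_{\alpha,\beta}J_\beta^\dagger[P_\alpha^\dagger,P_\beta]J_\alpha\ \ge\ q-\frac N{m^2}-6F.\tag{17}
$$

For the double sum we used that its expectation in a unit vector $\psi$ has modulus at most $2(\sum_\alpha\|J_\alpha\psi\|)^2\le6\langle F\rangle$.

The dissipative evolution is

$$
\mathcal D^\dagger Y=-\tfrac m2Y+i\sum_\alpha\big[(\mathcal D^\dagger P_\alpha)J_\alpha^\dagger-\text{H.c.}\big].
$$

The first term is at most $mq+mF/4$, by Eq. (16) with $\xi=2$. The second has expectation at most $2\nu\sqrt{3\langle F\rangle}\le\nu(3+\langle F\rangle)$. Since $\nu\le m/2$, we obtain

$$
\mathcal L^\dagger Y\le-mq+13mF+2N/m+3\nu.\tag{18}
$$

Now set $\Phi=14(\ell+F)+Y$. Equation (16) with $\xi=1$ gives $13(q+F)\le\Phi\le29(q+F)$. Combining Eqs. (15) and (18),

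$$
\mathcal L^\dagger\Phi\le-m(q+F)+2N/m+31\nu\le-\gamma\Phi+2\Psi+31\nu,\qquad\gamma=\frac m{29}.\tag{19}
$$

This is the required fast damping. The slower quantity $\Psi$ accounts for registers that have not yet emptied.

Take $f(t)=x(t)\Phi+y(t)\Psi+z(t)$, with

$$
x=\tfrac1{13}e^{-\gamma t},\qquad\dot y=2x-y,\qquad\dot z=31\nu x+3\nu y,\qquad y(0)=z(0)=0.\tag{20}
$$

Then $f\ge0$ and $f(0)\ge q$. Equations (15) and (19) give $\dot f\ge\mathcal L^\dagger f$. Because $\gamma\ge2$, we have $0\le x,y\le e^{-t}$. Also $\int_0^\infty y\,dt=2\int_0^\infty x\,dt=2/(13\gamma)$, so

$$
z\le\frac{37\nu}{13\gamma}\le\frac{83\nu}m\le\frac\epsilon3.
$$

Finally, $\|\Phi\|+\|\Psi\|\le31+90m^2\le91m^2$. For any $T$, the ideal model thus has an envelope of radius $1$, with floor $\epsilon/3$ and $M=91m^2$.

## IV. Ising implementation

### A. Two reductions

We use the following lemmas, proved in Appendices A and B. Both also hold when $q_v$ is replaced by its image under single-emitter rotations.

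**Lemma 1 (resonant terms).** Let $D$ be a sum of uniformly bounded single-cell Hermitian operators with integer eigenvalues, and define

$$
\overline O=\frac1{2\pi}\int_0^{2\pi}e^{i\theta D}Oe^{-i\theta D}\,d\theta.\tag{21}
$$

Let $H$ be the Hamiltonian of a local model. Suppose that the model with Hamiltonian $\overline H$ has an envelope of radius $r$ that commutes with $D$. Then the model with Hamiltonian $sD+H$ and the same jump operators has an envelope of radius $r+2$, with the same $M$ and a floor larger by $O(1/s)$. Any operator that commutes with $D$, $H$ and the old envelope commutes with the new one.

For a set $X$ of emitters, let $N_X=\sum_{k\in X}n_k$, and let $\mathbb 1[N_X=j]$ be the projector onto its eigenvalue $j$.

**Lemma 2 (helper emitters).** Suppose that a local model has an envelope of radius $r$. Select a bounded number of Hamiltonian terms per vertex $v$ of the form $\beta\,\mathbb 1[N_X=j]$, with $\beta\neq0$ and $X$ within distance one of $v$. Replace each by a new emitter $h$ in cell $v$, with jump operator $\sigma_h^-$ and Hamiltonian

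$$
H_h=-\big[s^2\operatorname{sgn}\beta+s^3(N_X-j)\big]n_h+s\sqrt{|\beta|}\,\sigma_h^x.\tag{22}
$$

For large $s$, the new model has an envelope of radius $r+2$ and a floor larger by $O(1/s)$. The constant $M$ is multiplied by $2n_*$, where $n_*\ge1$ bounds the number of new emitters within distance $r+1$ of a vertex. Any function of the old occupation numbers that commutes with the old envelope commutes with the new one.

Up to a constant, Eq. (22) has the form (2) with nonnegative couplings. Lemma 2 applies in particular to the products

$$
Z_X=\prod_{k\in X}\sigma_k^z=\sum_{j=0}^{|X|}(-1)^{|X|-j}\,\mathbb 1[N_X=j].\tag{23}
$$

### B. Construction

We apply Lemma 2 twice, each time with $O(m^3)$ helpers per cell. The final value of $M$ is therefore $O(m^8)$, and it depends only on $m$ and $d$. We fix

$$
T=2\ln(3M/\epsilon)\tag{24}
$$

at the outset. We then choose six parameters in the order $s_1,\eta,s_2,s_3,s_4,\delta$. Each is taken large enough, or small enough, to raise the floor by at most $\epsilon/18$.

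*Step 1: simpler transitions.* Let $\widetilde H$ be $H_0$ with each $P_\alpha$ replaced by

$$
\widetilde P_1=\frac{\sigma_b^++\pi_v\sigma_a^+}{\sqrt2},\qquad\widetilde P_2=\frac{\sigma_b^-+\pi_v\sigma_a^-}{\sqrt2},\qquad\widetilde P_3=\frac{\sigma_b^--\pi_v\sigma_a^-}{\sqrt2}.\tag{25}
$$

By Eq. (4), the differences $\mathcal C(\widetilde P_\alpha-P_\alpha)\mathcal C$ are $|ee\rangle\langle+|$, $|gg\rangle\langle+|$ and $-|-\rangle\langle ee|$, respectively. Define

$$
B=\sum_v\big(m\,n_{a_v}n_{b_v}+N_{2,v}\big),
$$

where $N_{2,v}$ counts the excitations in the type-2 registers of cell $v$. Each $P_\alpha\tau_{\alpha j}^\dagger$ conserves $B$. The three additional transitions, multiplied by $\tau_{\alpha j}^\dagger$, change it by $m$, $m$ and $-m$.

Hence the average of $\widetilde H$ with $D=B$ is $H_0$. The envelope of Sec. III commutes with $B$, so Lemma 1 gives an envelope of radius $3$ for

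$$
H_1=s_1B+\widetilde H.\tag{26}
$$

*Step 2: dressed emitters.* The Hamiltonian $\widetilde H$ has $6m^2$ terms per cell. Each equals $\pm2^{-1/2}\Theta_X$, where

$$
\Theta_X=\big(\sigma_k^{\varsigma}\tau_{\alpha j}^\dagger+\text{H.c.}\big)Z_L.\tag{27}
$$

The sign $\varsigma$ is $+$ for $\alpha=1$ and $-$ otherwise. Either $k=b_v$ and $L$ is empty, or $k=a_v$ and $L=\{a_u:u\sim v\}$. The set $X$ consists of $k$, the register and $L$.

We choose frequencies so that this is the only resonant transition on $X$. Color the vertices with $c(v)\in\{1,\dots,d^2+1\}$, giving different colors to vertices within distance two of each other. A greedy coloring does this. Assign

$$
\omega_{a_v}=\omega_{b_v}=3^{m+c(v)}.
$$

To the emitters $i=1,\dots,m$ of each register in cell $v$, assign

$$
\omega_i=3^i\quad(i<m),\qquad\omega_m=-\varsigma\,3^{m+c(v)}-\sum_{i<m}3^i.\tag{28}
$$

All these frequencies are nonzero integers. The operator $D_\omega=\sum_k\omega_kn_k$ commutes with $B$, $\widetilde H$ and the envelope of Sec. III. By Lemma 1 it also commutes with the envelope of Step 1. From now on, the overline denotes the average (21) with $D=D_\omega$.

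A transition that changes the occupations in $X$ by amounts $e\in\{0,\pm1\}$ conserves $D_\omega$ exactly when

$$
(e_k-\varsigma e_m)\,3^{m+c(v)}+\sum_{i<m}(e_i-e_m)\,3^i+\sum_{l\in L}e_l\,\omega_l=0.\tag{29}
$$

The powers of $3$ here are distinct, and their coefficients have modulus at most $2$. The coefficient of the lowest contributing power would have to be divisible by $3$, so all coefficients vanish. The only solutions are no change at all and the two transitions in $\Theta_X$.

Let $R$ rotate every data and register emitter about the $y$ axis, so that $R^\dagger\sigma^zR=\cos\eta\,\sigma^z+\sin\eta\,\sigma^x$ with $0<\eta<\pi/2$. Expanding the product and using Eq. (29) gives the exact identity

$$
\overline{R^\dagger Z_XR}=\cos^{|X|}\!\eta\;Z_X+\sin^{m+1}\!\eta\,\cos^{|L|}\!\eta\;\Theta_X.\tag{30}
$$

Solving for each $\Theta_X$, we find

$$
H_1=\overline{R^\dagger WR}+(s_1B-W'),\tag{31}
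$$

where $W$ and $W'$ are real linear combinations of the products $Z_X$.

The Hamiltonian $H_1$ and its envelope do not depend on $\eta$; only the decomposition (31) does. We now replace the jump operators by $R^\dagger\sigma_k^-R$ and the projectors by $R^\dagger q_vR$. This changes the inequalities (7) by $O(\eta)$. We fix a small $\eta$ and restore them using Eq. (9).

*Step 3: first set of helpers.* By Eq. (23), $s_1B-W'$ consists of $O(m^3)$ terms per cell of the kind allowed in Lemma 2. Applying that lemma with $s=s_2$ gives the Hamiltonian

$$
H_2=\overline{R^\dagger WR}+H_{\rm help},\tag{32}
$$

where $H_{\rm help}$ is a sum of terms (22). Its envelope has radius $5$ and commutes with $D_\omega$. Neither $R$ nor $D_\omega$ acts on the helpers.

*Step 4: constant drives.* When $H_{\rm help}$ is expanded in Pauli operators, each term contains at most one data or register operator, namely some $\sigma_k^z$. Replace each such factor by $\sigma_k^z/\cos\eta$, and call the result $H'_{\rm help}$. Since $\omega_k\ne0$, we have $\overline{R^\dagger\sigma_k^zR}=\cos\eta\,\sigma_k^z$. Thus

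$$
H_2=\overline{R^\dagger(W+H'_{\rm help})R}.
$$

Lemma 1 gives an envelope of radius $7$ for $s_3D_\omega+R^\dagger(W+H'_{\rm help})R$.

Now conjugate the model and its envelope by $R$. The jump operators return to $\sigma_k^-$, and the projectors return to $q_v$. Up to a constant, the Hamiltonian becomes

$$
H_3=\frac{s_3}2\sum_k\omega_k\big(\cos\eta\,\sigma_k^z-\sin\eta\,\sigma_k^x\big)+H'_{\rm help}+W.\tag{33}
$$

*Step 5: second set of helpers.* Only $W$ in Eq. (33) is not of the form (2). We replace it using Lemma 2 with $s=s_4$, and obtain an envelope of radius $9$.

Every two-body term of the resulting Hamiltonian is a ferromagnetic coupling between a helper and an emitter in the same or an adjacent cell. There are $O(m^3)$ emitters per cell, all with jump operator $\sigma^-$ and unit decay rate. All parameters are bounded independently of the graph. This proves part 1 of the theorem.

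### C. Error bounds

A perturbation of the kind in part 3 changes $\mathcal L^\dagger f_v$ by $O(\delta)$, because only boundedly many of its terms touch $f_v$. For small $\delta$, Eq. (9) gives a single envelope that is valid for all such perturbations, including the zero perturbation.

The final floor is at most $\epsilon/3+6\epsilon/18=2\epsilon/3$, and $Me^{-T/2}=\epsilon/3$. Equation (8) with $r=9$ then yields

$$
\Big\langle\prod_{v\in S'}q_v\Big\rangle_t\le\epsilon^{|S'|}\qquad(t\ge T)\tag{34}
$$

whenever the vertices of $S'$ have mutual distances greater than $20$. Taking a single vertex gives the first bound in Eq. (6).

A ball of radius $20$ contains at most $\chi=(d+1)^{20}$ vertices. Greedy selection therefore finds such a subset $S'$ in any set $S$, with $|S'|\ge|S|/\chi$. Since the $q_v$ are commuting projectors, $\prod_Sq_v\le\prod_{S'}q_v$. This gives the second bound and completes the proof. ∎

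## V. Two-qubit entanglement

For a graph with one vertex, the target is the Bell state $|+\rangle$. The stationary reduced state $\rho$ of the two data emitters satisfies $\langle+|\rho|+\rangle\ge1-\epsilon$. The partial transpose of $|+\rangle\langle+|$ has operator norm $1/2$, so $\langle+|\rho|+\rangle\le\frac12\|\rho^{T_a}\|_1$. The logarithmic negativity therefore obeys

$$
E_N=\log_2\|\rho^{T_a}\|_1\ge1+\log_2(1-\epsilon).\tag{35}
$$

The supremum of the stationary pair entanglement in Eqs. (1) and (2) is thus one ebit, compared with $E_N\approx0.1$ in Ref. [1]. The fidelity limit of about $0.65$ for an isolated pair [5,6] is removed by auxiliary emitters with the same decay rate as the pair.

## VI. Graph states

### A. Multipartite entanglement

For a graph with $n$ vertices, the union bound gives

$$
\langle\overline{\mathcal G}|\rho_{\rm data}|\overline{\mathcal G}\rangle\ge1-n\epsilon.\tag{36}
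$$

At fixed degree, any global infidelity $\epsilon_g$ is therefore reached with a number of emitters polynomial in $n/\epsilon_g$, in a time $O(\kappa^{-1}\log(n/\epsilon_g))$. For a connected graph, a fidelity above $1/2$ certifies genuine multipartite entanglement [23], here of all $2n$ data emitters.

### B. One-way computation

For computation, $\epsilon$ need not decrease with $n$. Let $|\mathcal G\rangle$ be the ordinary graph state of the emitters $a_v$, with stabilizers $K_v=\pi_v\sigma_{a_v}^x$. As usual when assessing a resource state, we take the subsequent single-emitter measurements to be ideal and instantaneous.

Measure $\sigma^x$ on every $b_v$, and apply $\sigma^z_{a_v}$ when the outcome is $-1$. Then apply a uniformly random product of the $K_v$. These Pauli operations need not be performed physically, since they can be absorbed into later measurement bases.

The random product removes all coherences between joint eigenstates of the $K_v$. The emitters $a_v$ are left in the state

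$$
\sum_E\Pr(E)\,Z_E|\mathcal G\rangle\langle\mathcal G|Z_E,\qquad Z_E=\prod_{v\in E}\sigma^z_{a_v},\tag{37}
$$

where $E$ runs over sets of vertices. A vertex lies in $E$ exactly when $\sigma_{b_v}^xK_v=-1$ before the procedure. The projectors onto these events commute with all the $q_u$, and $(1-\sigma_{b_v}^xK_v)/2\le q_v$. Hence

$$
\Pr(E\supseteq S)=\Big\langle\prod_{v\in S}\frac{1-\sigma_{b_v}^xK_v}2\Big\rangle\le p^{|S|}.\tag{38}
$$

This is local stochastic noise, the setting of the threshold theorem [24]. That theorem provides a constant $p_{\rm th}>0$ with the following property. Suppose that any $k$ specified circuit locations are all faulty with probability at most $\tilde p^{\,k}$, for a fixed $\tilde p<p_{\rm th}$, and that the faults are otherwise arbitrary. Then any circuit can be simulated to any accuracy, with an overhead polylogarithmic in its size and the inverse accuracy. A threshold also exists for nearest-neighbor gates on a square lattice [25].

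We transfer Eq. (38) to circuits as in Ref. [26]. Take $\mathcal G$ to be a cubic lattice. Each location of a square-lattice circuit is implemented by a pattern of at most $c_0$ measurements, where $c_0$ is a constant, and each measurement is along $z$ or in the $xy$ plane [27]. A $\sigma^z$ error leaves a measurement of the first kind unchanged and inverts the outcome of one of the second kind. It is therefore at most a fault of the location whose pattern measures that vertex.

By Eq. (38) and a union bound, $k$ specified locations are all faulty with probability at most $(c_0p)^k$. We choose $\epsilon$ once, for $d=6$, so that $c_0p<p_{\rm th}$. The steady state then supports fault-tolerant universal computation on lattices of every size, with the same cell size and the same bound on the couplings. Because the initial state is arbitrary, the device also restores the resource within a time $T/\kappa$ after it has been consumed.

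### C. Thermal noise

The couplings in the theorem are nonnegative, like the strain-induced couplings of Ref. [1]. Within that description, they can be supplied by one mechanical mode per coupled pair. For a mode with quality factor $Q$ and thermal occupation $\bar n$, the bath correlation functions of Ref. [1] give

$$
\Gamma_{jk}=\frac{\bar n+\frac12}{2Q}\,G_{jk}.\tag{39}
$$

If the mode couples equally to both emitters, it contributes the same amount to $\Gamma_{jj}$ and $\Gamma_{kk}$.

At most $(d+1)C^2$ modes touch each cell, and $G_{jk}\le\Lambda\kappa$. Part 3 of the theorem therefore applies whenever

$$
Q\ge Q_0(d,\epsilon)\,\big(\bar n+\tfrac12\big),\tag{40}
$$

for a finite constant $Q_0$. At any temperature, a quality factor independent of the size of the graph is sufficient for Eq. (6).

## VII. Summary and conclusion

We have shown that ferromagnetic Ising couplings, constant drives and uniform spontaneous decay sustain dual-rail graph states on every graph of bounded degree. The local error is arbitrarily small, joint errors are exponentially suppressed, and the required resources per vertex do not depend on the system size. The master equation of Ref. [1] thus admits nearly perfect stationary Bell pairs and stationary resource states for fault-tolerant one-way computation.

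The theorem concerns Eq. (1), and it is not a design for an existing nanoribbon. It assumes individually adjustable drives and couplings, which calls for a network of resonators. A physical realization would also need Eq. (1) to remain valid at frequencies of order $\Lambda\kappa$. We have not optimized the constants: the cells are very large, and $\Lambda$ grows at least exponentially with $1/\epsilon$ in this construction, whereas Ref. [1] has $G\approx0.2\kappa$. It remains open how small the cells and couplings can be at a given error rate.

## Appendix A: Proof of Lemma 1

Let $f$ be the given envelope and put $V=i[H,f]$. Since $f$ commutes with $D$, we have $\overline V=i[\overline H,f]$. Define

$$
g=\frac1{2\pi}\int_0^{2\pi}\theta\,e^{i\theta D}Ve^{-i\theta D}\,d\theta.\tag{A1}
$$

Integration by parts, using $e^{2\pi iD}=1$, gives $i[D,g]=V-\overline V$.

The operator $V$ has radius at most $r+2$, and conjugation by single-cell unitaries does not enlarge it. Hence $g$ is Hermitian, has radius at most $r+2$, and is uniformly bounded together with $\dot g$. For $f'=f-g/s$,

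$$
i[sD+H,f']=V-(V-\overline V)-\frac is[H,g]=i[\overline H,f]+O(1/s).\tag{A2}
$$

The operator $f'$, its time derivative and its dissipative evolution differ from those of $f$ by $O(1/s)$. All inequalities in (7) therefore hold up to $O(1/s)$, and Eq. (9) restores them. The commutation statement follows from Eq. (A1). ∎

## Appendix B: Proof of Lemma 2

For each value of $N_X$, Eq. (22) is a $2\times2$ matrix on the helper. Its off-diagonal entry is $s\sqrt{|\beta|}$, and its diagonal entries are $0$ and

$$
\mathcal E=-s^2\operatorname{sgn}\beta-s^3(N_X-j).
$$

For $s\ge2$ we have $|\mathcal E|\ge s^2$, so a rotation through an angle $O(1/s)$ diagonalizes the matrix. The eigenvalue associated with $|g\rangle_h$ is $-s^2|\beta|/\mathcal E+O(s^{-2})$. It equals $\beta+O(s^{-2})$ when $N_X=j$, and it is $O(1/s)$ otherwise.

Let $U_h=1+O(1/s)$ be this rotation, controlled by $N_X$. Then

$$
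U_h^\dagger H_hU_h=\beta\,\mathbb 1[N_X=j]+n_hE_h(N_X)+O(1/s),\tag{B1}
$$

where the real function $E_h$ may diverge with $s$.

Each $U_h$ is diagonal in the old emitters, so it commutes with the rotations and Hamiltonians of the other new helpers. Put $U=\prod_hU_h$. Every retained Hamiltonian term and every jump operator overlaps only boundedly many factors of $U$. After conjugation by $U$, the new generator therefore consists of:

- the old generator;
- the decay of the new helpers;
- the Hamiltonian $\sum_hn_hE_h(N_X)$;
- terms of bounded range and size $O(1/s)$, boundedly many per vertex.

Fix a vertex $v$. Let $\mathcal N$ be the set of new helpers within distance $r+1$ of $v$. Let $\Pi_0$ and $\Pi_1$ project onto $N_{\mathcal N}=0$ and $N_{\mathcal N}=1$. From the old envelope $f$, with floor $\epsilon'$, define

$$
\tilde f=\Pi_0f+(1-\Pi_0)\epsilon'+2Me^{-t/2}N_{\mathcal N}.\tag{B2}
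$$

Considering the sectors $N_{\mathcal N}=0$ and $N_{\mathcal N}\ge1$ separately, and using $M\ge1$, we find

$$
\tilde f(0)\ge q_v,\qquad0\le\tilde f\le\epsilon'+2n_*Me^{-t/2}.\tag{B3}
$$

Every large term $n_hE_h(N_X)$ commutes exactly with $\tilde f$. For $h\in\mathcal N$, this holds because $n_h\Pi_0=0$ and the last two terms of Eq. (B2) involve only helper occupations. For $h\notin\mathcal N$, the supports are disjoint.

The old generator acts on $\tilde f$ as $\Pi_0\mathcal L_{\rm old}^\dagger f\le\Pi_0\dot f$. The helper decay maps $\Pi_0$ to $\Pi_1$ and $N_{\mathcal N}$ to $-N_{\mathcal N}$. Since $f-\epsilon'\le Me^{-t/2}$ and $\Pi_1\le N_{\mathcal N}$, its contribution is

$$
\Pi_1(f-\epsilon')-2Me^{-t/2}N_{\mathcal N}\le-Me^{-t/2}N_{\mathcal N}.\tag{B4}
$$

The right-hand side is the time derivative of the last term in Eq. (B2). Thus $\tilde f$ satisfies the differential inequality in (7) for the conjugated generator, up to $O(1/s)$.

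Finally, set $f'=U\tilde fU^\dagger$. Only the factors $U_h$ with $h\in\mathcal N$ contribute, so $f'$ has radius at most $r+2$. Since $Uq_vU^\dagger=q_v+O(1/s)$, it satisfies all of (7) up to $O(1/s)$, with $M$ replaced by $2n_*M$. Equation (9) then gives the required envelope. The commutation statement holds because $U$, $\Pi_0$ and $N_{\mathcal N}$ commute with every old occupation number. ∎
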